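\documentclass[11pt, letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\avg}{\overline{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\poly}{poly}

\title{Noise and computability in dynamics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

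\begin{document}
\maketitle

\begin{abstract}
The long-term statistics of a computable dynamical system can be non-computable. Braverman, Grigo and Rojas proved that noise removes this obstruction: for almost every $\ve>0$, uniform noise of size $\ve$ makes all the ergodic measures computable.

We give a short proof that works for every $\ve>0$. Each ergodic measure is the limit of the time averages of the noisy system started in a suitable ball, and compactness of the transition operator forces the error after $n$ steps to be $O(1/n)$. Simulating the system is therefore enough. The same estimate gives their polynomial time bound without the assumption of unique ergodicity. We also shorten the proof of their bound for Gaussian noise.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and statement of the results}

A computer can follow a computable dynamical system for any finite number of steps. This need not give access to its equilibria: some computable one-dimensional maps have no computable invariant measure \cite{GHR11}. Braverman, Grigo and Rojas \cite{BGR12} showed that such examples do not survive noise. In their model a system $\cS$ is given by a map $f\colon M\to M$, and its perturbation $\cS_\ve$ is the Markov chain that moves from $x$ to a random point near $f(x)$. Their main theorem is the following statement, with ``almost every $\ve$'' in place of ``every $\ve$''.

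\begin{thmA}
Let $\cS$ be a computable system on a compact set $M\subset\mathbb R^d$, and let the noise be uniform on the $\ve$-ball around $f(x)$. For every $\ve>0$, every ergodic measure of $\cS_\ve$ is computable.
\end{thmA}

Throughout, algorithms may query approximations of $\ve$. This adds nothing when $\ve$ is computable. Any statement about uncountably many $\ve$ needs this convention, as the example of a constant map shows.

Our proof gives a rate of convergence, so it leads directly to a time bound. Let $m(\delta)=\sup\{|f(x)-f(x')|:|x-x'|\le\delta\}$ be the modulus of continuity of $f$.

\begin{thmB}
In Theorem A, let $M=[0,1]^d$ and let $f$ be polynomial-time computable, with $m(\delta)=O(\delta^\sigma)$ for some $\sigma>0$. Then each ergodic measure of $\cS_\ve$ can be computed to within $\alpha$ in total variation in time $O_{\cS,\ve}(\poly(1/\alpha))$.
\end{thmB}

In \cite{BGR12} this is proved for uniquely ergodic $\cS_\ve$. The cube and the polynomial modulus are assumed in the proof there (\S4.4 and \S4.1), though they do not appear in the statement. We list the condition on $m$ because polynomial-time computability does not imply it. Without it, we obtain polynomial time only for a randomized algorithm (Remark~\ref{rem:modulus}).

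For Gaussian noise the cost is polynomial in the number of digits. As in \cite{BGR12}, we treat dimension one. The integrability hypothesis is spelled out in Section~\ref{sec:apriori}.

\begin{thmC}
Let $M=[0,1]$, let the noise be Gaussian, and let $f$ be polynomial-time integrable. Then $\cS_\ve$ has a unique invariant measure, whose density and distribution function can be computed to within $\delta$ in time $O_{\cS,\ve}(\poly(\log\frac1\delta))$.
\end{thmC}

\subsection{Comparison with previous work}

The proof of Theorem A in \cite{BGR12} begins by separating the ergodic measures. It shows that they are finite in number and that, outside a countable set of noise levels, their supports lie well inside their basins. It locates these regions by inner and outer iterations on finite covers. In each region it then searches the space of measures, using the theorem of Galatolo, Hoyrup and Rojas on isolated invariant measures \cite{GHR11}. Theorem B has a separate proof, through a Doeblin condition and eigenvectors of sub-Markov matrices. Braverman, Schneider and Rojas \cite[Statement A]{BSR15} state the conclusion of Theorem A with no exceptional set. They sketch the same plan of separation and search, and refer to \cite{BGR12} for the proof.

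We fix one ergodic measure $\mu$ and work only with measures that are absolutely continuous with respect to it. Among these $\mu$ is the only invariant probability measure, so there is nothing to separate. The proof uses no basins, covers or ergodic decomposition, and no search in the space of measures.

The ingredients are classical, and our contribution is to combine them in this way. Lemma~\ref{lem:stable} is F.~Riesz's argument for compact operators. The rate $O(1/n)$ is a case of the uniform ergodic theorem of Yosida and Kakutani \cite{YK41}. We prove both. Deducing computability from a known speed of convergence is a standard strategy, described in the introduction of \cite{GHR11}. Grid approximation goes back to Ulam. For mixing systems with additive noise it has been developed, with certified error bounds, by Galatolo, Monge and Nisoli \cite{GMN20} and by Pacifico, Bioni Liberalquino and Nisoli \cite{PLN26}. For Theorem C we keep the algorithm of \cite{BGR12}, whose space complexity is studied in \cite{BRS15}, and shorten only its analysis.

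\subsection{Discussion}

The program that computes $\mu$ contains two finite pieces of data, a ball and an integer. Theorem A asserts that such a program exists, so its proof does not have to find them. Listing all the ergodic measures from $f$ and $\ve$ alone is a further task, and the algorithm of \cite{BGR12} performs it for all but countably many $\ve$. We recover this as well, in Appendix~\ref{app}, which is not used for Theorems A--C. Only this further task has exceptional noise levels.

\section{Preliminaries}

\subsection{Random perturbations}

Let $M$ be a compact subset of $\mathbb R^d$, and let $\vol$ be normalized Lebesgue measure on $M$. The only geometric fact needed for Theorem A is that spheres have volume zero, so $M$ may also be a compact Riemannian manifold. Write $B(z,r)=\{y\in M:\dist(z,y)<r\}$. With uniform noise, $\cS_\ve$ has transition probabilities
\[
P(x,A)=\int_A k(x,y)\,d\vol(y),\qquad
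k(x,y)=\frac{\one\{y\in B(f(x),\ve)\}}{\vol B(f(x),\ve)} .
\]
The denominators are assumed positive, so that the noise is defined. Since $f$ is continuous and spheres are null, dominated convergence shows that $x\mapsto k(x,\cdot)$ is continuous from $M$ to $L^1(\vol)$.

Let $\cM$ be the Banach space of finite signed Borel measures on $M$, with the total variation norm $\|\eta\|=|\eta|(M)$. The chain acts on $\cM$ by $(\eta P)(A)=\int P(x,A)\,d\eta(x)$. This operator is positive, preserves total mass and has norm $1$. Its time averages are
\[
\avg_n=\frac1n\sum_{j=0}^{n-1}P^j .
\]

\begin{definition}
A measure $\eta\in\cM$ is \emph{invariant} if $\eta P=\eta$. An invariant probability measure $\mu$ is \emph{ergodic} if $\mu(A)\in\{0,1\}$ for every Borel set $A$ such that $P(x,A)=1$ for $\mu$-almost all $x\in A$. Equivalently, $\mu$ is an extreme point of the set of invariant probability measures.
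\end{definition}

\subsection{Computability of probability measures}

We use the framework of \cite{HR09,BGR12}. In a \emph{computable system}, $M$ is a computable metric space, with its numbered dense set of \emph{simple points}, and both $f$ and $\vol$ are computable.\footnote{If the Euclidean $\ve$-balls around the points $f(x)$ lie in $M$, one can integrate over $\mathbb R^d$ throughout, and computability of $\vol$ on $M$ need not be assumed.} A \emph{simple ball} has a simple center and a rational radius.

\begin{definition}
A probability measure is \emph{computable} if an algorithm, given a rational $\alpha>0$, outputs a finite rational convex combination of point masses at simple points that is within $\alpha$ of it in the Wasserstein distance $W_1$.
\end{definition}

Note that $W_1(\nu,\nu')\le\diam(M)\,\|\nu-\nu'\|$. Computing $\nu$ is equivalent to computing $\int\varphi\,d\nu$ from a description of any computable $\varphi\colon M\to[0,1]$. This equivalence is effective and holds relative to any oracle \cite{HR09}. The next lemma is the routine fact that $\cS_\ve$ can be simulated for a finite time.

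\begin{lemma}\label{lem:sim}
The uniform distribution on a simple ball of positive volume is computable. The measure $\nu\avg_n$ is computable from $n$ and the probability measure $\nu$.
\end{lemma}

\begin{proof}
Squeeze the indicator of $B(z,r)$ between two continuous piecewise linear functions of $\dist(z,\cdot)$ that differ only on a thin shell. The integral of their difference is computable, and it tends to $0$ with the width of the shell. Hence $\int_{B(z,r)}\varphi\,d\vol$ is computable from $z$, $r$ and $\varphi$. Dividing by the value for $\varphi=1$ proves the first claim. It also shows that $P\varphi(x)=\int\varphi(y)\,P(x,dy)$ is computable from $x$ and $\varphi$. The second claim follows, since $\int\varphi\,d(\nu P^j)=\int P^j\varphi\,d\nu$.
\end{proof}

\section{Proof of Theorem A}

\subsection{Outline of the proof}

A time average over $n$ steps is invariant up to an error of $2/n$. We show that an almost invariant probability measure that is absolutely continuous with respect to an ergodic measure $\mu$ must be close to $\mu$. It then remains to find one computable starting distribution $\nu\ll\mu$.

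\subsection{Rate of convergence}

\begin{lemma}\label{lem:stable}
Let $E$ be a closed subspace of $\cM$ whose only invariant element is $0$. Then there is a constant $C$ such that $\|\eta\|\le C\,\|\eta-\eta P\|$ for all $\eta\in E$.
\end{lemma}

\begin{proof}
Partition $M$ into finitely many small Borel sets, and on each of them replace $k(x,\cdot)$ by its value at one point of the set. Since $x\mapsto k(x,\cdot)\in L^1$ is uniformly continuous, this approximates $P$ in norm by operators of finite rank. So $P$ is compact.

If no $C$ works, there are $\eta_i\in E$ with $\|\eta_i\|=1$ and $\eta_i-\eta_iP\to0$. Along a subsequence $\eta_iP$ converges, and therefore so does $\eta_i$. The limit is an invariant element of $E$ of norm $1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:rate}
Let $\mu$ be ergodic. There is a constant $C$ such that, for every probability measure $\nu\ll\mu$ and every $n\ge1$,
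\[
\|\nu\avg_n-\mu\|\le\frac{2C}{n}.
\]
\end{proposition}

\begin{proof}
Consider the closed subspace $E=\{\eta\in\cM:\eta\ll\mu,\ \eta(M)=0\}$, and let $\eta\in E$ be invariant. From $\eta^+P\ge\eta P=\eta$ and $\eta^+P\ge0$ we get $\eta^+P\ge\eta^+$. The two sides have the same mass, so $\eta^+$ is invariant. It is carried by $A=\{d\eta/d\mu>0\}$ and is equivalent to $\mu$ there, so $P(x,A)=1$ for $\mu$-almost all $x\in A$. By ergodicity $\mu(A)\in\{0,1\}$. Thus $\eta$ has constant sign, and $\eta(M)=0$ gives $\eta=0$.

Let $C$ be the constant of Lemma~\ref{lem:stable} for $E$. Since $\nu\ll\mu$, we have $\nu P^j\ll\mu P^j=\mu$ for all $j$. Hence $\nu\avg_n-\mu\in E$, and
\begin{equation}\label{eq:telescope}
\|\nu\avg_n-\mu\|\le C\,\|\nu\avg_n-\nu\avg_nP\|=\frac Cn\,\|\nu-\nu P^n\|\le\frac{2C}{n}.
\end{equation}
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem A]
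Let $\mu$ be ergodic. Since $\mu=\mu P$, it has the density
\begin{equation}\label{eq:density}
\rho(y)=\int k(x,y)\,d\mu(x).
\end{equation}
Balls are open, so $k(x,\cdot)$ is lower semicontinuous, and by Fatou's lemma so is $\rho$. The set $O_\mu=\{\rho>0\}$ is therefore open. It has positive volume, so it contains a simple ball of positive volume. Let $\nu$ be the uniform distribution on this ball. Then $\nu\ll\mu$, and Proposition~\ref{prop:rate} gives an integer $C'$ with $W_1(\nu\avg_n,\mu)\le C'/n$ for all $n$.

On input $\alpha$, set $n=\lceil2C'/\alpha\rceil$ and compute $\nu\avg_n$ to within $\alpha/2$ by Lemma~\ref{lem:sim}. The result is within $\alpha$ of $\mu$.
\end{proof}

\begin{remark}
The same proof applies to any computable Markov kernel on $M$ with a density $k(x,\cdot)$ that is lower semicontinuous and depends continuously on $x$ in $L^1$.
\end{remark}

\section{Proof of Theorem B}

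\subsection{Outline of the proof}

We run the same algorithm on a grid. It takes $O(1/\alpha)$ steps, so an error of order $\alpha^2$ per step is affordable. Constants may depend on $\cS$, $\ve$ and the ergodic measure $\mu$.

\subsection{Time complexity of the simulation}

\begin{proof}[Proof of Theorem B]
Let $\nu$ be uniform on a dyadic cube contained in $O_\mu$. Divide $M$ into dyadic cells of side $h$, small enough that this cube is a union of cells. For each cell $a$, compute a rational point $z_a$ within $h$ of the image of its center. Let $D_a$ be the union of the cells whose centers lie at distance less than $\ve_h$ from $z_a$, where $\ve_h$ is a rational within $h$ of $\ve$. Define a Markov kernel $T$ by letting $T(x,\cdot)$ be uniform on $D_a$ for $x\in a$.

For $x\in a$, the sets $D_a$ and $B=B(f(x),\ve)$ can differ only at points $y$ with
\[
\bigl|\,|y-f(x)|-\ve\,\bigr|\le w:=(2+\sqrt d)\,h+m(\sqrt d\,h).
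\]
This shell has volume $O(w)$, while $\vol B$ is bounded below. So $D_a$ is nonempty for small $h$, and
\[
\|P(x,\cdot)-T(x,\cdot)\|\le\frac{2\vol(B\,\triangle\,D_a)}{\vol B}=O(w)
\]
uniformly in $x$. Both operators have norm $1$, so $\|P^j-T^j\|\le j\,\|P-T\|$. With Proposition~\ref{prop:rate} this gives
\[
\Bigl\|\frac1n\sum_{j=0}^{n-1}\nu T^j-\mu\Bigr\|\le\frac{2C}n+O(nw).
\]
The right side is at most $\alpha$ if $n=\lceil4C/\alpha\rceil$ and $w$ is a small enough multiple of $\alpha^2$. By the assumption on $m$, we can achieve this with $1/h=\poly(1/\alpha)$.

The algorithm outputs the average on the left, which is uniform on each cell. On such measures $T$ acts as an $h^{-d}\times h^{-d}$ stochastic matrix, which takes time $\poly(1/\alpha)$ to write down. Its entries have the common denominator $(h^{-d})!$, an integer of $\poly(1/\alpha)$ bits. The $n$ vector--matrix products can therefore be computed exactly in time $\poly(1/\alpha)$.
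\end{proof}

\begin{remark}\label{rem:modulus}
An arbitrary polynomial-time $f$ satisfies $m(2^{-p(l)})\le2^{-l}$ for some polynomial $p$ \cite{Ko91}. The proof then works with $\log(1/h)=\poly(\log\frac1\alpha)$, and gives deterministic time $2^{\poly(\log(1/\alpha))}$. A step of $T$ can still be sampled, by rejection, in expected time $\poly(\log\frac1\alpha)$. So in expected time $\poly(1/\alpha)$ we can draw $\poly(1/\alpha)$ independent samples from the average above. Their histogram on a grid of side about $\alpha$ is within $O(\alpha)$ of $\mu$ in $W_1$ with high probability, by Chebyshev's inequality applied to each of its $O(\alpha^{-d})$ cells.
\end{remark}

\section{Proof of Theorem C}

\subsection{Outline of the proof}

Following \cite{BGR12}, we replace the kernel by its piecewise Taylor polynomial and iterate. We measure the error in total variation, where $P$ has norm $1$. One binomial estimate then controls all the iterates.

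\subsection{A priori bounds}\label{sec:apriori}

Now $k(x,y)=\exp(-(y-f(x))^2/2\ve^2)/Z(x)$, where $Z(x)$ makes $k(x,\cdot)$ a probability density on $[0,1]$. By compactness and Cauchy's estimates there are $c,C_0,\gamma>0$ such that
\[
k(x,y)\ge c,\qquad|\partial_y^lk(x,y)|\le C_0\,l!\,e^{\gamma l}\qquad(x,y\in[0,1],\ l\ge0).
\]
We use no other property of the Gaussian. If $\eta(M)=0$, then $\eta P$ has density $\int(k(x,y)-c)\,d\eta(x)$, so $\|\eta P\|\le(1-c)\|\eta\|$. This is Doeblin's contraction. It gives a unique invariant probability measure $\mu$, with density $\rho$ as in \eqref{eq:density}, and $\|\nu P^j-\mu\|\le2(1-c)^j$ for every probability measure $\nu$.

Fix a partition of $[0,1]$ into dyadic intervals $J$ of length at most $e^{-\gamma}$, with midpoints $y_J$. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
k(x,y)=\sum_J\sum_{l\ge0}k_{J,l}(x)\,u_{J,l}(y),
\end{equation}
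where $k_{J,l}(x)=\partial_y^lk(x,y_J)/l!$ and $u_{J,l}(y)=\one\{y\in J\}(y-y_J)^l$. A term of order $l$ has absolute value at most $C_02^{-l}$. \emph{Polynomial-time integrability} means that the numbers
\begin{equation}\label{eq:entries}
\int_0^1u_{I,i}(x)\,k_{J,l}(x)\,dx
\end{equation}
can be computed to within $2^{-b}$ in time $\poly(i,l,b)$. This is the form in which \cite[\S5]{BGR12} uses the hypothesis: these numbers are the entries of its matrix.

\subsection{Truncation}

\begin{proof}[Proof of Theorem C]
Let $T$ be the operator whose kernel is \eqref{eq:taylor} restricted to $l<L$. The kernels of $P$ and $T$ differ pointwise by at most $\theta=2C_02^{-L}$. Expanding $(P+(T-P))^L$ gives $\|T^L-P^L\|\le(1+\theta)^L-1$. Let $\rho_j$ be the density obtained by applying $T^j$ to Lebesgue measure. Then
\[
\|\rho_L-\rho\|_1\le(1+\theta)^L-1+2(1-c)^L ,
\]
which is exponentially small in $L$. Since $\rho_{L+1}-\rho=\rho_L(T-P)+(\rho_L-\rho)P$, we also have
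\[
\|\rho_{L+1}-\rho\|_\infty\le\theta\,\|\rho_L\|_1+C_0\,\|\rho_L-\rho\|_1 .
\]
This is at most $\delta/2$ for some $L=O(\log\frac1\delta)$.

The span of the $u_{J,l}$ with $l<L$ contains $\rho_0=1$. On this span $T$ acts by the matrix \eqref{eq:entries}, which has $O(L)$ rows and entries of size $2^{O(L)}$. In $L+1$ products, rounding errors grow by a factor of at most $2^{O(L^2)}$, so $O(L^2)$ bits of working precision suffice. We thus obtain the piecewise polynomial $\rho_{L+1}$ to within $\delta/4$ in time $\poly(L)$. Evaluating it or its integral over $[0,y]$ to within $\delta/4$ also takes time $\poly(L)$.
\end{proof}

\appendix
\section{Listing the ergodic measures}\label{app}

We return to uniform noise, and write $N(\ve)$ for the number of ergodic measures. Here we assume that all balls have positive volume, as they do on the manifolds considered in \cite[\S3]{BGR12}. We also assume that $M$ is recursively compact, as the use of \cite{GHR11} there requires. This means that one can semi-decide whether an effectively open set covers $M$. The same then holds for $M\times M$.

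\begin{theorem}
There is an algorithm that takes $f$ and $\ve$ as input and, for each $f$ and all but countably many $\ve$, finds $N(\ve)$ and computes all the ergodic measures of $\cS_\ve$.
\end{theorem}

Exceptions are unavoidable. An algorithm that found $N(\ve)$ for every $\ve$ would make $N$ locally constant, hence constant, and this fails for an interval map with two attracting fixed points.

We use two standard facts about Markov chains with continuous transition probabilities on a compact space \cite{BH22}.
\begin{itemize}
\item[(F1)] Distinct ergodic measures are mutually singular.
\item[(F2)] Let $K$ be nonempty, closed and \emph{absorbing}, that is, $P(x,K)=1$ for $x\in K$. Then $K$ carries an ergodic measure, and the invariant probability measures on $K$ form the weakly closed convex hull of the ergodic ones on $K$.
\end{itemize}
The use of the monotonicity of $N$ below comes from \cite{BGR12}. The description of the supports is also known; see \cite{ZH07}.

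\begin{proof}
\emph{Supports.} Write $x\to y$ if $\dist(f(x),y)<\ve$, and call $y$ \emph{reachable} from $x$ if a chain of one or more arrows leads from $x$ to $y$. Let $\mu$ be ergodic. By \eqref{eq:density}, $y\in O_\mu$ if and only if $x\to y$ for some $x\in\supp\mu$. Since $O_\mu\subset\supp\mu$, the set $O_\mu$ consists exactly of the points reachable from $\supp\mu$. By (F1) the open sets $O_\mu$ are pairwise disjoint. So are the supports, because $x\to f(x)$. Each $O_\mu$ contains an $\ve$-ball, so $N(\ve)$ is finite.

\emph{The search.} We look for simple points $z_1,\dots,z_r$ and nonempty finite unions $U_1,\dots,U_r$ of simple balls with the following properties, where $K_i$ is the union of the corresponding closed balls.
\begin{itemize}
\item[(a)] The $K_i$ are pairwise disjoint, and if $x\in K_i$ and $\dist(f(x),y)\le\ve$, then $y\in U_i$.
\item[(b)] From every $x\in M$, some $z_i$ is reachable.
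\end{itemize}
The intermediate points of a chain can be taken to be simple. So each condition says that certain effectively open sets cover $M$ or $M\times M$, and is semi-decidable.

\emph{The search ends.} Let $\ve'>\ve$, and let $S_1,\dots,S_r$ be the supports of the ergodic measures of $\cS_{\ve'}$. They are disjoint, and $B(f(x),\ve')\subset S_i$ for $x\in S_i$. By uniform continuity of $f$, covering each $S_i$ by sufficiently small simple balls that meet it gives (a). Then (F2) shows that $N(\ve)\ge r=N(\ve')$. Thus $N$ is monotone, and for all but countably many $\ve$ we can choose $\ve'$ so that $r=N(\ve)$. Now pick a simple point $z_i$ in each of the $r$ sets $O_\mu$ of $\cS_\ve$. The points from which no $z_i$ is reachable form a closed absorbing set that contains the support of no ergodic measure. By (F2) this set is empty, which is (b).

\emph{The output.} Suppose that (a) and (b) hold. By (a) and (F2) each $K_i$ carries an ergodic measure $\mu_i$, and by (b) each $O_\mu$ contains some $z_i$. Hence $N(\ve)=r$, and by (F2) $\mu_i$ is the only invariant probability measure on $K_i$.

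Let $E$ consist of the measures of total mass zero carried by $K_i$. If $\eta\in E$ is invariant, then so are $\eta^+$ and $\eta^-$, as in Proposition~\ref{prop:rate}. They are then the same multiple of $\mu_i$, so $\eta=0$. Lemma~\ref{lem:stable} and the computation \eqref{eq:telescope} show that $\delta_x\avg_n\to\mu_i$ uniformly in $x\in K_i$, where $\delta_x$ is the point mass at $x$.

Given $\alpha$, search for an $n$ such that $W_1(\delta_x\avg_n,\delta_{x'}\avg_n)<\alpha$ for all $x,x'\in K_i$. This condition is semi-decidable and holds for large $n$. Since $\mu_i=\int\delta_{x'}\avg_n\,d\mu_i(x')$, it implies $W_1(\delta_x\avg_n,\mu_i)\le\alpha$ for every $x\in K_i$. Take for $x$ the center of one of the balls of $U_i$, and apply Lemma~\ref{lem:sim}.
\end{proof}

\end{document}
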